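\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Algebraic Shifting of Graphs on High Genus Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all but finitely many closed surfaces, we determine the possible algebraic shiftings of the graph of a triangulation, and of an arbitrary embedded graph. In Euler genus $g$, the shifted graph of a triangulation is encoded by a partition of $3g$ into distinct parts. We show that every such partition occurs, with every number of vertices that can accommodate it. This holds for exterior shifting over any field and for symmetric shifting in characteristic zero.
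\end{abstract}

\section{Introduction}

Algebraic shifting, due to Kalai, replaces a simplicial complex $K$ by a shifted complex $\Delta(K)$ with the same face numbers and Betti numbers; see the survey \cite{Kalai}. For a graph $G$, the shifted graph $\Delta(G)$ records the rank of $G$ in all dimensions at once: in the generic rigidity matroids for symmetric shifting, and in the hyperconnectivity matroids for exterior shifting. Throughout, $\Delta$ is either exterior shifting over an arbitrary field or symmetric shifting in characteristic zero, and surfaces are closed and connected.

If $G$ is planar, then every edge of $\Delta(G)$ meets $\{1,2,3\}$. This is an algebraic strengthening of Euler's bound of $3n-6$ edges. Which shifted graphs arise on other surfaces?

Nevo \cite[Theorem 3.6.8]{NevoThesis} proved that if $G$ embeds in a surface and the complete graph $K_r$ does not, then $\Delta(G)$ does not contain $K_r$. Keehn and Nevo \cite{KN} listed the exterior shiftings, in characteristic zero, of the triangulations of the torus, the projective plane and the Klein bottle. Their proof rests on computations with irreducible triangulations, and they asked for analogues in higher genus, in positive characteristic and for symmetric shifting. Bulavka, Nevo and Peled \cite{BNP} realized one particular shifted complex, the homology lex-segment, on every surface, and showed that it is typical for random Delaunay triangulations.

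We answer the question about graphs for all but finitely many surfaces.

\begin{theorem}\label{thm:main}
There is a constant $g_0$ such that the following holds for every surface $S$, orientable or not, of Euler genus $g\ge g_0$. A shifted graph on $[n]$ is the graph of $\Delta(K)$ for some triangulation $K$ of $S$ if and only if it has $3n-6+3g$ edges and contains the edge $\{3,n\}$.
\end{theorem}

\begin{theorem}\label{thm:embed}
Let $S$ be as above. A shifted graph equals $\Delta(G)$ for some graph $G$ that embeds in $S$ if and only if at most $3g$ of its edges are disjoint from $\{1,2,3\}$.
\end{theorem}

In both theorems necessity follows from an argument of Fogelsanger \cite{Fog}. The new part is that no other condition is needed.

To restate Theorem~\ref{thm:main}, let $\lambda_j$ be the number of edges of $\Delta(K)$ whose smaller vertex is $j+3$. The nonzero $\lambda_j$ form a partition of $3g$ into distinct parts, with $\lambda_1\le n-4$, and the theorem says that all such partitions occur. For $n\ge 3g+4$ their number is $e^{(\pi+o(1))\sqrt g}$. For symmetric shifting, $\lambda_{k-2}+\lambda_{k-1}+\cdots$ is the dimension of the space of stresses of a generic framework of $K$ in $\mathbb R^k$, for $k\ge3$. So the theorem also characterizes the sequences of these dimensions.

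Theorem~\ref{thm:main} contains, for large genus, the triangular embeddings of complete graphs from the Map Color Theorem \cite{Ringel}, and the determination of the least number of vertices in a triangulation \cite{Ringel55,JR}. We do not use these results in the proof. Their exceptional cases show that some lower bound on $g$ is necessary; for example, the partition $(3,2,1)$ does not occur on the Klein bottle. Our constant $g_0$ is not explicit, and we do not characterize the triangles of $\Delta(K)$.

The \emph{back-degree} of a vertex $i$ in a graph on $[n]$ is the number of its neighbors smaller than $i$. We will see that every graph with the same back-degrees as a shifted graph $\Gamma$ shifts to $\Gamma$. The theorems above therefore reduce to a topological statement.

\begin{theorem}\label{thm:back}
Let $S$ be a surface of Euler genus $g\ge g_0$, and let $\Gamma$ be a shifted graph on $[n]$ with $3n-6+3g$ edges that contains $\{3,n\}$. Then $S$ has a triangulation on $[n]$ with the same back-degrees as $\Gamma$.
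\end{theorem}

Here $\Gamma$ may be sparse, complete, or anything in between. We first use vertex splits to reduce to dense graphs. In the dense case, tools from design theory give a set of triangles that covers every edge twice, but the link of a vertex may then consist of many cycles. The main ingredient is a structure that we call a \emph{chain of switches}. It is planted in advance, and it allows us to merge the cycles in one link without disturbing the cycles in the others.

\textbf{Outline.} Section~\ref{sec:prelim} collects notation and known results. Section~\ref{sec:back} relates back-degrees to shifting and to vertex splits. Section~\ref{sec:switch} introduces switches, and Section~\ref{sec:dense} constructs dense triangulations. The three theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:remarks} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

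\subsection{Combinatorial Topology}

Graphs are simple and triangulations are simplicial. The Euler genus of $S$ is $g=2-\chi(S)$, so a triangulation of $S$ with $n$ vertices has $3n-6+3g$ edges. Each edge $uv$ of a graph gives two \emph{arcs}, $u\to v$ and $v\to u$.

\begin{definition}
A \emph{face system} in a graph $G$ is a set of directed cycles of length at least $3$, called \emph{faces}, no two of which share an arc. It is \emph{complete} if it covers every arc. If $u\to v\to w$ are consecutive arcs of a face, we call $(u,v,w)$ a \emph{corner} at $v$ and write $\pi_v(u)=w$.
\end{definition}

Thus $\pi_v$ is a partial injection on the neighbors of $v$, and it splits them into paths and cycles. A neighbor $u$ can lie on a cycle of $\pi_v$ only if both arcs of $uv$ are covered.

In a complete face system every $\pi_v$ is a permutation. Taking a polygon for each face and gluing opposite arcs gives a disjoint union of orientable surfaces, with one vertex for each cycle of each $\pi_v$. If $G$ is connected and every $\pi_v$ is a single cycle, this is an embedding of $G$ in an orientable surface.

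\subsection{Algebraic Shifting}

A graph on $[n]$ is \emph{shifted} if replacing a vertex of an edge by a smaller vertex outside that edge always gives an edge. The graph of $\Delta(K)$ is the shifting of the graph of $K$, so we only need to describe the shifting of graphs.

Let $G$ be a graph on $[n]$ and let $x_1,\dots,x_n$ be generic vectors in $k$-space. Form a matrix with one row for each edge and $k$ columns for each vertex. In the exterior case, the row of $uv$ has $x_v$ in the columns of $u$ and $-x_u$ in the columns of $v$. In the symmetric case it has $x_u-x_v$ and $x_v-x_u$ there. All other entries are zero. Denote the rank by $r_k(G)$. Then (see \cite{KalaiHyper,Lee,Kalai})
\begin{equation}\label{eq:rank}
r_k(G)=\bigl|\{e\in\Delta(G):\ e\text{ is an edge and }e\cap[k]\neq\emptyset\}\bigr|.
\end{equation}
These numbers determine the shifted graph $\Delta(G)$.

The next result is due to Fogelsanger \cite{Fog} in the symmetric case, and its exterior version in characteristic zero is used in \cite{KN}. We recall his argument in order to cover all fields.

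\begin{proposition}\label{prop:fog}
The graph $G$ of a triangulated surface with $n$ vertices satisfies $r_3(G)=3n-6$. Equivalently, $\{3,n\}\in\Delta(G)$.
\end{proposition}

\begin{proof}
We treat the exterior case. The kernel of the matrix consists of the tuples $(y_v)$ with $\langle y_u,x_v\rangle=\langle y_v,x_u\rangle$ for all edges $uv$. It contains the $6$-dimensional space of tuples $y_v=Ax_v$ with $A$ symmetric. Call a graph \emph{rigid} if this is the whole kernel.

A triangle is rigid. So is the union of two rigid graphs with three common vertices, since these vertices determine $A$. Moreover, suppose that the ends of an edge $uv$ have two common neighbors $a,b$, and that $G/uv$ is rigid. After specializing $x_u=x_v$, every kernel element has $y_u-y_v$ orthogonal to $x_u,x_a,x_b$. Hence $y_u=y_v$, the kernel has dimension at most $6$, and $G$ is rigid.

We show by induction on the number of vertices that the graph $G$ of a minimal nonzero $2$-cycle $Z$ over $\mathbb Z_2$ is rigid. Let $\phi$ be the chain map that contracts an edge $uv$ of $G$. Partition the triangles of $Z$ not containing $uv$ into minimal nonempty sets $Z_i$ such that $\phi(Z_i)$ is a cycle. Each $Z_i$ is either a pair $\{uab,vab\}$ or is mapped bijectively onto a minimal cycle. The cycle $\partial Z_i$ is killed by $\phi$, so it equals $\partial Y_i$ for a set $Y_i$ of triangles containing $uv$. By minimality of $Z$ the set $Y_i$ is nonempty, and since $Z_i+Y_i$ is a cycle, $|Y_i|\ge2$. So the graph $G_i$ of $Z_i+Y_i$ is rigid, and the union of the $G_i$ is $G$.

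No nonzero cycle consists of triangles containing $uv$, so $Z=\sum_i(Z_i+Y_i)$. By minimality of $Z$, the $Y_i$ cannot be divided into two nonempty classes with disjoint unions. Hence the $G_i$ can be glued one after another along triangles.
\end{proof}

\subsection{Decompositions and Matchings}

We use three results from design theory, McDiarmid's bounded differences inequality \cite{McD}, and Bondy's theorem \cite{Bondy} that a graph on $s$ vertices with minimum degree greater than $s/2$ has cycles of all lengths $3,\dots,s$.

\begin{theorem}[Wilson \cite{Wilson}]\label{thm:wilson}
Let $F$ be a graph with $e\ge1$ edges whose degrees have greatest common divisor $d$. If $N$ is large enough, $e\mid\binom N2$ and $d\mid N-1$, then $K_N$ decomposes into copies of $F$.
\end{theorem}

\begin{theorem}[Ehard--Glock--Joos; a case of {\cite[Theorem 1.2]{EGJ}}]\label{thm:egj}
There is $\theta>0$ such that the following holds for all large $D$. Let $H$ be a $3$-uniform hypergraph with maximum degree at most $D$ and at most $\exp(D^\theta)$ edges, in which any two vertices lie in at most one edge. Let $\mathcal E$ be a family of at most $\exp(D^\theta)$ sets of edges, each of size at least $D^{3/2}$. Then $H$ has a matching that contains at least $(1-D^{-\theta})|E|/D$ edges of every $E\in\mathcal E$.
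\end{theorem}

A digraph on $n$ vertices is \emph{$(p,\xi,h)$-typical} if for all disjoint vertex sets $A,B$ with $|A|+|B|\le h$, there are $(1\pm\xi)p^{|A|+|B|}n$ vertices $z$ with $a\to z$ for all $a\in A$ and $z\to b$ for all $b\in B$. The following is the case of directed triangles in Keevash's decomposition theorem for digraphs. Typicality supplies its extendability hypothesis, and equal weights on the directed triangles supply its regularity hypothesis.

\begin{theorem}[Keevash {\cite[Section 6]{Keevash}}]\label{thm:keevash}
For every $p_0>0$ there are $\xi>0$ and $h\ge2$ such that the following holds for large $n$ and $p\ge p_0$. Let $R$ be a $(p,\xi,h)$-typical digraph on $n$ vertices with no pair of opposite arcs. If every vertex has equal in-degree and out-degree, and the number of arcs is divisible by $3$, then $R$ decomposes into directed triangles.
\end{theorem}

We also need a standard greedy embedding.

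\begin{lemma}\label{lem:greedy}
For all $\alpha,\eta>0$ and $k\in\mathbb N$ there is $\delta>0$ such that the following holds for large $n$. Let $Q$ be a graph on $n$ vertices in which any $k$ vertices have at least $\alpha n$ common neighbors. Consider a list of graphs with at most $k$ vertices each. Suppose that each has a nonempty independent set of \emph{roots}, already mapped injectively to $Q$, and that no vertex of $Q$ is a root more than $\delta n$ times. Then these maps extend to edge-disjoint embeddings in $Q$ whose union has maximum degree at most $\eta n$.
\end{lemma}

\begin{proof}
Embed the remaining vertices one at a time, never choosing a vertex that has already been chosen $\sqrt\delta n$ times or more. The list has at most $\delta n^2$ members, so this rule excludes at most $k\sqrt\delta n$ vertices. It keeps the degrees of the union below $3k\sqrt\delta n$. Hence at most $4k^2\sqrt\delta n+k$ of the $\alpha n$ candidates are unavailable at any step. For small $\delta$, at least $\alpha n/2$ remain.
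\end{proof}

\section{Back-degrees and vertex splitting}\label{sec:back}

\subsection{When do back-degrees determine the shifting?}

In a shifted graph with back-degrees $d_1,\dots,d_n$, the smaller neighbors of $i$ are $1,\dots,d_i$. It follows that the back-degree sequences of shifted graphs are exactly those which satisfy, for some $s$,
\begin{equation}\label{eq:mono}
d_i=i-1\ \text{ for } i\le s,\qquad s-1\ge d_{s+1}\ge\dots\ge d_n\ge0 .
\end{equation}

\begin{proposition}\label{prop:back}
If a graph $G$ on $[n]$ has the same back-degrees as a shifted graph $\Gamma$, then $\Delta(G)=\Gamma$.
\end{proposition}

\begin{proof}
The number of edges of $\Gamma$ that meet $[k]$ is $\sum_i\min(k,d_i)$. By \eqref{eq:rank} it suffices to show that this equals $r_k(G)$.

For each $i$, choose $\min(k,d_i)$ edges from $i$ to smaller vertices. Their rows are independent in the columns of $i$ and vanish in the columns of larger vertices. So all the chosen rows are independent; this is Henneberg's $0$-extension argument.

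For the upper bound, let $m$ be the last index with $d_m\ge k$, and let $m=0$ if there is none. By \eqref{eq:rank}, the edges of $G$ inside $[m]$ have rank at most $\sum_{i\le m}\min(k,i-1)$. By \eqref{eq:mono} this equals $\sum_{i\le m}\min(k,d_i)$. The number of other edges is $\sum_{i>m}d_i=\sum_{i>m}\min(k,d_i)$.
\end{proof}

\subsection{Refining a sequence by vertex splits}

\begin{lemma}\label{lem:split}
Suppose that $S$ has a triangulation with back-degrees $(\dots,d,\dots)$, and let $d-3=(d'-3)+(d''-3)$ with $d',d''\ge3$. Then $S$ has a triangulation with back-degrees $(\dots,d',d'',\dots)$, the other entries being unchanged.
\end{lemma}

\begin{proof}
Let $v$ be the vertex in question, and let $a_1,\dots,a_d$ be its smaller neighbors, in their cyclic order on the link of $v$. Split $v$ into adjacent vertices $v',v''$, where $v'$ is joined to the part of the link from $a_1$ to $a_{d'}$, and $v''$ to the part from $a_{d'}$ back to $a_1$. Put $v'<v''$ in the place of $v$ in the order. Then $v'$ has back-degree $d'$. The smaller neighbors of $v''$ are $a_{d'},\dots,a_d,a_1,v'$, and there are $d''$ of them. Each larger neighbor of $v$ is joined to exactly one of $v',v''$.
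\end{proof}

Define the \emph{value} of a group of consecutive entries, each at least $3$, to be $3+\sum(d_i-3)$. By Lemma~\ref{lem:split}, in order to realize a sequence it suffices to realize the shorter sequence in which some disjoint groups are replaced by their values.

\section{Switches}\label{sec:switch}

In this section we describe local changes of a face system that preserve the set of covered arcs. Recall that the faces $(i,i+1,i+3)$ and $(i,i+3,i+2)$, for $i\in\mathbb Z_7$, form the $7$-vertex torus.

\begin{definition}
A \emph{switch} is a copy of the complete graph on $\mathbb Z_7$ with one of two face systems, its \emph{states}. The first state is the $7$-vertex torus without the faces $(0,1,3)$, $(0,2,6)$ and $(0,4,5)$. The second is the image of the first under the permutation $(2\,4)(5\,6)$. We call $0$ the \emph{center}, the vertices $1,2,4$ the \emph{entries}, and the uncovered arc $0\to1$ the \emph{port}.
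\end{definition}

The permutation $(2\,4)(5\,6)$ preserves the set of three omitted faces, so the two states cover the same arcs. At the center they give
\[
\pi_0:\ 1\mapsto5,\ 2\mapsto3,\ 4\mapsto6
\qquad\text{and}\qquad
\pi_0:\ 1\mapsto6,\ 2\mapsto5,\ 4\mapsto3 .
\]
Every other vertex $u$ lies in exactly one omitted face. So $\pi_u$ is a path through all six neighbors of $u$, with the same first and last vertex in both states.

\begin{definition}
A \emph{wire} from $x$ to $y$ at $v$ consists of the faces $(x,v,z)$ and $(z,v,y)$, where $z$ is a new vertex. It uses the new edges $zv,zx,zy$, and it gives $\pi_v(x)=z$ and $\pi_v(z)=y$.

A \emph{chain} of length $t$ with center $v$ consists of $t$ switches with center $v$, otherwise disjoint, together with wires at $v$ from $3_j$ to $2_{j+1}$ and from $5_j$ to $4_{j+1}$ for $1\le j<t$. Here $i_j$ denotes the vertex $i$ of the $j$-th switch. The edges from $v$ to $2_1,4_1,3_t,5_t$ are the \emph{terminal} edges.
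\end{definition}

In the face system of a chain, $\pi_u$ is a single path for every $u\ne v$. Two edge-disjoint chains with the same center can be joined into one by adding two wires along terminal edges.

\begin{lemma}[Merging]\label{lem:merge}
Suppose that a complete face system contains a chain with center $v$, that every cycle of $\pi_v$ contains an entry of the chain, and that $\pi_v$ has an odd number of cycles. Then the states of the switches can be changed so that $\pi_v$ becomes a single cycle. For $u\neq v$, the vertex sets of the cycles of $\pi_u$ do not change.
\end{lemma}

\begin{proof}
A change of state affects $\pi_u$ only by reordering the interior of a path, which proves the last assertion. It multiplies $\pi_v$ by a $3$-cycle, so the number of cycles of $\pi_v$ stays odd.

We treat the switches in the order $j=t,\dots,1$, assuming at step $j$ that every cycle contains an entry of one of the first $j$ switches. If the cycle through $1_j$ contains neither $2_j$ nor $4_j$, change the state of the $j$-th switch. The path from the former image of $1_j$ to $1_j$ survives, and its first vertex is now the image of $2_j$ or $4_j$. So in either case $1_j$ shares a cycle with $2_j$ or $4_j$. Cycles that avoid the entries of the $j$-th switch are unaffected.

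Every cycle now contains $2_j$, $4_j$, or an entry of an earlier switch. If $j>1$, a cycle through $2_j$ or $4_j$ arrives there by a wire from $3_{j-1}$ or $5_{j-1}$. In both states these vertices are images of entries of switch $j-1$, so the assumption holds at step $j-1$. After step $1$ every cycle contains $2_1$ or $4_1$. There are thus at most two cycles, and hence exactly one.
\end{proof}

To arrange the parity condition we use the classical Pasch trade. In an octahedron with pairs of opposite vertices $\{x_0,x_1\}$, $\{y_0,y_1\}$, $\{z_0,z_1\}$, the four faces $(x_i,y_j,z_k)$ with $i+j+k$ even cover the same arcs as the four with $i+j+k$ odd. Exchanging these two states multiplies $\pi_u$ by a transposition at each of the six vertices $u$.

\begin{definition}
Take seven octahedra, any two of which share exactly one vertex, with each of the $21$ vertices in exactly two of them. Replace one vertex by two vertices $v$ and $w$, one in each of its octahedra, and give each octahedron a state. The result is a \emph{parity gadget} with roots $v,w$.
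\end{definition}

In a complete face system, changing all seven states changes the parity of the number of cycles at $v$ and at $w$, and nowhere else.

\section{Constructing Dense Triangulations}\label{sec:dense}

\begin{theorem}\label{thm:dense}
For every $C\ge1$ there are $\gamma>0$ and $s_0$ such that the following holds for $s\ge s_0$ and $s\le n\le Cs$. Let $d_1,\dots,d_{n+1}$ be nonnegative integers with
\[
i-1-\gamma s\le d_i\le i-1\quad(i\le s),\qquad
s/2\le d_i\le s\quad(s<i\le n),
\]
and $3\le d_{n+1}\le s$. If $\sum_i d_i=3(n+1)-6+3g$, then every surface $S$ of Euler genus $g$ has a triangulation on $[n+1]$ with these back-degrees.
\end{theorem}

Hypergraph matchings were used to find nearly triangular embeddings by Archdeacon and Grable \cite{AG}, R\"odl and Thomas \cite{RT}, and Jing and Mohar \cite{JM}. The scheme of reserving a random structure and covering a small leftover with it is standard in design theory; see, for example, \cite{BKLO}.

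We start with a fractional version of the problem. For $v\in[n]$ put
\[
\rho_v=1\quad(v\le s),\qquad
\rho_v=\min\Bigl\{1,\frac{d_v+n^{2/3}}{v-1}\Bigr\}\quad(v>s).
\]
This will be the probability of each edge from $v$ to a smaller vertex. Note that $\rho_v\ge1/(2C)$.

\begin{lemma}\label{lem:frac}
Let $0\le\kappa\le1/(8C)$ and $a_v=\rho_v-\kappa$. If $s$ is large, there are $\tau_3,\dots,\tau_n\in[0,2/s]$ such that for all $u<v$ in $[n]$,
\begin{equation}\label{eq:frac}
\sum_{z\in[n]\setminus\{u,v\}}\tau_{\max(v,z)}=a_v .
\end{equation}
\end{lemma}

\begin{proof}
With $b_v=\sum_{w>v}\tau_w$, the equation reads $(v-2)\tau_v+b_v=a_v$. We use it to define $\tau_n,\dots,\tau_3$ in turn. The equation for $v=2$ coincides with that for $v=3$. Since $a_v$ is constant for $v\le s$, subtracting consecutive equations gives $\tau_3=\dots=\tau_s$. By downward induction,
\[
b_v=(v-2)\sum_{w>v}\frac{a_w}{(w-2)(w-3)}\ge0\qquad(v\ge3),
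\]
so $\tau_v\le1/(s-2)\le2/s$ for $v\ge s$. For $s\le v\le n$ we also get, as $s\to\infty$,
\[
b_v\le v\int_v^n\Bigl(\frac sw-\kappa\Bigr)\frac{dw}{w^2}+o(1)
=\frac s{2v}-\kappa-\frac vn\Bigl(\frac s{2n}-\kappa\Bigr)+o(1).
\]
As $a_v\ge s/(2v)-\kappa$, it follows that $a_v-b_v\ge 3/(8C^2)-o(1)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
In Steps 1--3 we choose a random graph containing many chains. In Step 4 we correct its back-degrees and place a few special faces. In Steps 5 and 6 we complete the face system so that every cycle of every $\pi_v$, $v\le n$, contains an entry. In Step 7 we merge the cycles.

Let $\xi\le1/2$ and $h$ be given by Theorem~\ref{thm:keevash} for $p_0=1/(900C)$. We choose large integers $L$, $t$, $M$, then a small $\gamma$, then a large $s_0$, each in terms of $C$ and the preceding constants. Put
\[
\beta=\frac1{128C^3},\qquad D=\frac{\beta s}{L^3},\qquad \eta=\frac{\beta}{3CL^4}.
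\]

\medskip\noindent\underline{Step 1: A random graph.}
By Theorem~\ref{thm:wilson} we may assume that $K_M$ decomposes into copies of the graph of a chain of length $t$. Keep enough of these chains to cover a fraction $\varepsilon\in[1/(16C),1/(8C)]$ of the edges, and call the result the \emph{template}.

By the same theorem, $K_{n'}$ decomposes into copies of $K_M$ for some $n'$ with $n\le n'\le n+M^2$. Discard the copies that contain a vertex larger than $n$, and those that contain two vertices not exceeding $2\gamma s$. The remaining copies are the \emph{blocks}. Each vertex of $[n]$ lies in at most $M^2+2\gamma s$ discarded copies. So the pairs of $[n]$ that lie in no block form a graph of maximum degree at most $3\gamma Mn$.

In each block, independently, place a copy of the template by a uniformly random bijection. Let $G_0$ be the graph on $[n]$ consisting of the edges of all these chains and of further \emph{plain} edges, chosen independently as follows. A pair $u<v$ that lies in a block but in no chain becomes a plain edge with probability $(\rho_v-\varepsilon)/(1-\varepsilon)$. A pair in no block becomes one with probability $\rho_v$. Thus every pair $u<v$ is an edge with probability $\rho_v$, and a plain edge with probability at least $\rho_v-\varepsilon\ge1/(4C)$.

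Let $R$ be the digraph formed by all the ports. It has no pair of opposite arcs. A chain has $t$ ports and at most $27t$ edges, so each ordered pair in a block is a port with the same probability $p\ge\varepsilon/54\ge p_0$.

Call an arc of $G_0$ \emph{free} if it is neither a port nor covered by a face of a chain. For $u<v$ in a common block, each of $u\to v$ and $v\to u$ is a free arc with probability $a_v=\rho_v-\kappa\ge1/(4C)$, where $\kappa\le\varepsilon$ depends only on the template. Take the weights $\tau_w$ of Lemma~\ref{lem:frac} for this $\kappa$.

\medskip\noindent\underline{Step 2: A random set of triangles.}
For each block $B$ and each $v\in B$, choose an independent uniform label $\ell(v,B)\in[L]$. Write $\ell_v(u)=\ell(v,B)$ for $u\in B\setminus\{v\}$. Consider a directed triangle whose three pairs lie in three distinct blocks, and let $u<v<w$ be its vertices. It is put in the set $H$ if the following hold:
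\begin{itemize}
\item its three arcs are free;
\item each of its corners $(x,y,z)$ satisfies $\ell_y(z)=\ell_y(x)+1$;
\item an independent coin, with success probability $\beta s\tau_w/(a_va_w^2)\le1$, succeeds.
\end{itemize}
The three conditions are independent, so the triangle lies in $H$ with probability $(1-1/L)^3D\tau_w$.

Now condition on all the choices made in one block, including its labels, and consider a free arc of that block with larger end $v$. For each $z$, the directed triangle formed by this arc and $z$ lies in $H$ with conditional probability at most $D\tau_{\max(v,z)}/a_v$. By \eqref{eq:frac}, the arc lies in at most $D$ members of $H$ in expectation.

\medskip\noindent\underline{Step 3: Fixing an outcome.}
We claim that with high probability the following hold.
\begin{enumerate}
\item[(a)] Each $v\in[n]$ has back-degree at least $d_v$ in $G_0$. The excess is at most the number of plain edges $uv$ with $v-2\gamma s\le u<v$.
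\item[(b)] In the graph of plain edges, any $22$ vertices have at least $(4C)^{-22}n/2$ common neighbors, and each vertex of $[s]$ has at least $3s/4$ neighbors in $[s]$. Each vertex lies on at most $n/t$ terminal edges.
\item[(c)] $R$ is $(p,\xi/2,h)$-typical.
\item[(d)] Each arc lies in at most $D+n^{2/3}$ members of $H$.
\item[(e)] Let $\varphi_v$ be the larger of the numbers of free arcs entering and leaving $v$. Then $\varphi_v\ge n/(5C)$, and $v$ lies in at least $D(\varphi_v-4n/L)$ members of $H$.
\end{enumerate}

The number of members of $H$ through $v$ changes by $O(n)$ when the choices in one of the $O(n)$ blocks through $v$ are changed, and by $O(1)$ for each of $O(n^2)$ other independent choices. Every other count above depends on $O(n)$ independent choices, each with effect $O(1)$; in (d) we condition as in Step 2. By McDiarmid's inequality, the first count is within $n^{5/3}$ of its mean, and each of the others is within $n^{2/3}$ of its mean, except with probability $\exp(-\Omega(n^{1/3}))$. There are polynomially many counts, so it remains to check the means.

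For (a), if $v\le2\gamma s$ then all pairs $u<v$ are plain edges. If $2\gamma s<v\le s$, the excess is at most $\gamma s$, while the expected number of suitable edges is at least $\frac78\lfloor2\gamma s\rfloor$. If $v>s$, the excess lies between $0$ and $2n^{2/3}$, while the expected number of suitable edges is linear in $n$.

For (b) and (c), fix a set of at most $\max(22,h)$ vertices. For all but $O_C(\gamma Mn)$ vertices $z$, the pairs joining $z$ to this set lie in distinct blocks, and so behave independently. Also, a pair is a terminal edge with probability at most $4/(21t)$. The mean in (d) was computed in Step 2.

For (e), put $A_v=\sum_{u\ne v}a_{\max(u,v)}$. The expected numbers of free arcs entering and leaving $v$ are $A_v\pm3\gamma Mn$. By \eqref{eq:frac}, the directed triangles through $v$ have total weight $A_v$, where a triangle with largest vertex $w$ has weight $\tau_w\le 2/s$. All but $O(\gamma Mn^2)$ of them were considered in Step 2. So the expected number of members of $H$ through $v$ is at least $D\bigl(A_v-3n/L-O_C(\gamma Mn)\bigr)$. This proves the claim. We fix an outcome satisfying (a)--(e).

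\medskip\noindent\underline{Step 4: The graph and the special faces.}
Using (a), delete plain edges so that each $v\in[n]$ has back-degree exactly $d_v$. The deleted edges form a graph of maximum degree at most $4\gamma s$.

By (b) and Bondy's theorem, the remaining plain edges contain a cycle $Z$ of length $d_{n+1}$. Join a new vertex $n+1$ to the vertices of $Z$, and call the resulting graph $G$. It has the required back-degrees, and by (b) it is connected with minimum degree at least $3$. Orient $Z$, and add the face $(u,v,n+1)$ for each arc $u\to v$ of $Z$. Then $\pi_{n+1}$ is a single cycle.

Let $c=0$ if $S$ is orientable. Otherwise let $c\in\{1,2\}$ have the parity of $g$. Using Lemma~\ref{lem:greedy} with $k=22$, embed the following edge-disjointly in the remaining plain edges outside $Z$.
\begin{itemize}
\item $c$ copies of $K_5$, each rooted at an arbitrary vertex. In each copy we make a directed pentagon into a face, and we call the other five edges \emph{diagonals}.
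\item For each $v<n$, a parity gadget with roots $v$ and $v+1$, with its faces.
\item For each $v\le n$, the wires that join all the chains with center $v$ into one long chain. The new edges of such a wire form a star with three roots as its leaves.
\end{itemize}
By (b), no vertex is a root more than $n/t+4$ times, so the lemma applies. By (c), every $v\le n$ is the center of at least one chain. An \emph{entry at $v$} will mean an entry of the long chain with center $v$.

Let $G^-$ be $G$ without the diagonals. The faces chosen so far form a face system in $G^-$. Let $J$ consist of the deleted edges, the edges of $Z$, the edges just embedded, and the terminal edges of the chains from Step 1. Since $t$ is large and $\gamma$ is small, we may assume that $J$ has maximum degree at most $\eta n$.

\medskip\noindent\underline{Step 5: Covering most free arcs.}
Remove from $H$ the triangles that use an edge of $J$. A vertex loses at most $3\eta n^2\le Dn/L$ triangles. Regard the remaining triangles as a $3$-uniform hypergraph on the free arcs; two arcs lie in at most one of them. Apply Theorem~\ref{thm:egj}, with the degree bound (d), to the sets of triangles through each vertex. By (e) we get arc-disjoint triangles, at least $\varphi_v-6n/L$ of which contain $v$, for every $v$. Add them to the face system.

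Call an arc of $G^-$ \emph{leftover} if it is still uncovered and is not a port. Leftover arcs are free, so each vertex is an end of at most $12n/L$ of them.

We claim that at this stage every cycle of $\pi_v$, for $v\le n$, contains an entry at $v$. Suppose that some cycle does not. Then it uses no corner of a switch or wire with center $v$. Every other corner at $v$ of a face added in Step 4 involves an edge of $Z$, of a pentagon or of an octahedron, or one of the edges $zx,zy$ of a wire. Such an edge lies in $J$ and has only one covered arc, so the cycle does not use these corners either.

The cycle therefore consists of corners of chains from Step 1, which preserve the label $\ell_v$, and corners of members of $H$, which increase it. So it uses only corners of chains. As the chains are edge-disjoint, all of these corners belong to one chain, whose center is not $v$. But in that chain $\pi_v$ is a path. This proves the claim.

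\medskip\noindent\underline{Step 6: Completing the face system.}
Cover the leftover arcs one at a time. For a leftover arc $u\to v$, add a face $(u,v,z)$ such that $v\to z$ and $z\to u$ are unused ports. We require that $z$ is not the last vertex of the current path of $\pi_u$ starting at $v$. Then the new corner $(z,u,v)$ does not close a cycle.

By (c) there are at least $p_0^2n/2$ vertices $z$ for which $v\to z$ and $z\to u$ are ports. The greedy procedure of Lemma~\ref{lem:greedy} applies, since our requirement excludes just one more vertex. As $L$ is large, we may assume that it uses at most $\xi p_0^hn/(2h)$ ports at each vertex.

The uncovered arcs of $G^-$ now form a $(p,\xi,h)$-typical digraph $R'\subseteq R$. It is obtained from the set of all arcs of $G^-$ by removing directed cycles, so every vertex has equal in-degree and out-degree. Let $E=3(n-1+g)$ be the number of edges of $G$. There are $2E-15c$ arcs of $G^-$ outside the pentagons, and all other faces are triangles. So the number of arcs of $R'$ is divisible by $3$. By Theorem~\ref{thm:keevash}, $R'$ decomposes into directed triangles. Adding them gives a complete face system.

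For $v\le n$, every cycle of $\pi_v$ still contains an entry at $v$. Indeed, if a corner leaves $v$ by a port $v\to w$, then $w$ is such an entry. The only other corners added in this step are the corners $(z,u,v)$ above, and none of them closed a cycle when it was added. So a cycle without an entry would already have been present after Step 5.

\medskip\noindent\underline{Step 7: Merging the cycles.}
The graph $G^-$ has $E-5c$ edges, and there are $c+(2E-15c)/3$ faces. The number of edges minus the number of faces is thus $n-1+g-c$, which has the parity of $n+1$. Orientable surfaces have even Euler characteristic, so the total number of cycles of $\pi_1,\dots,\pi_{n+1}$ has the parity of $n+1$. Hence an even number of the permutations $\pi_1,\dots,\pi_n$ have an even number of cycles. By changing the states of suitable parity gadgets, we make all these numbers odd.

After this change every cycle of $\pi_v$, $v\le n$, still contains an entry at $v$. A cycle that uses no corner of an octahedron is unchanged. If a cycle uses such a corner $(u,v,w)$, then $w\to v$ was a leftover arc, so $\pi_v(w)$ is an entry by Step 6.

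Now apply Lemma~\ref{lem:merge} to $v=1,\dots,n$ in turn. Every $\pi_v$ becomes a single cycle, so $G^-$ is embedded in an orientable surface with $c$ pentagonal faces and all other faces triangular. Replace each pentagon $z_0\dots z_4$ by the M\"obius band with triangles $z_iz_{i+1}z_{i+3}$, $i\in\mathbb Z_5$. Its interior edges are the five diagonals.

We obtain a surface with graph $G$ and triangular faces, in which the link of each vertex is a single cycle through all its neighbors. As all degrees are at least $3$, no two faces have the same vertices, and this is a triangulation. Its Euler characteristic is $n+1-E/3=2-g$, and it is orientable exactly when $c=0$. So it triangulates $S$.
\end{proof}

\section{The Possible Shifted Graphs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:back}]
The back-degrees of $\Gamma$ satisfy \eqref{eq:mono} for some $s$. Moreover, $d_i\ge3$ for $i\ge4$, and $\sum_{i\ge4}(d_i-3)=3g$. We may assume $n>s$. Otherwise we append an entry $3$, and at the end replace the star of the last vertex by a single triangle.

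We divide $d_{s+1},\dots,d_n$ into consecutive groups and replace each group by its value. This preserves $\sum_{i\ge4}(d_i-3)$. By Lemma~\ref{lem:split}, it suffices to do so in such a way that Theorem~\ref{thm:dense} applies to the new sequence. Let $\gamma_1$ be the constant $\gamma$ of that theorem for $C=1$.

\textbf{Case 1: $s<\gamma_1\sqrt g$.} The groups will occupy the positions $s+1,s+2,\dots$ of the new sequence. Make the group in position $i$ as long as possible subject to having value at most $i-1$. It is nonempty, since all entries are at most $s-1$. Let $m+1$ be the position of the last group; its value lies in $[3,m]$. By maximality, the group in position $i\le m$ has value greater than $i-1-s$. Also $3g\le\sum_{i=4}^{m+1}(i-4)\le m^2$, so $m\ge\sqrt g$ and $s<\gamma_1m$. For large $g$, Theorem~\ref{thm:dense} applies with $C=1$, and with $m$ in place of both $s$ and $n$.

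\textbf{Case 2: $s\ge\gamma_1\sqrt g$.} Close each group as soon as its value reaches $s/2$. Then every group except possibly the last has value at least $s/2$. The entries are nonincreasing, so a group with more than one entry has all its entries below $s/2$. Hence every group has value at most $s$. For large $g$, the number of groups other than the last is at most
\[
\frac{3g}{s/2-3}\le\frac{12g}{s}\le\frac{12s}{\gamma_1^2}.
\]
Theorem~\ref{thm:dense} now applies with the absolute constant $C=1+12/\gamma_1^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions are necessary by Euler's formula and Proposition~\ref{prop:fog}. They are sufficient by Theorem~\ref{thm:back} and Proposition~\ref{prop:back}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
By \eqref{eq:rank}, the number of edges of $\Delta(G)$ disjoint from $[3]$ is the dimension of the space of row dependencies of the matrix defining $r_3(G)$. This dimension cannot decrease when vertices and edges are added. A graph embedded in $S$ is a subgraph of a triangulation of $S$, for which the dimension is $3g$ by Proposition~\ref{prop:fog}. This proves necessity.

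Conversely, let $\Gamma$ be a shifted graph with back-degrees $d_1,\dots,d_n$ and with $q\le3g$ edges disjoint from $[3]$. By Proposition~\ref{prop:back} it suffices to embed in $S$ a graph with these back-degrees. If $q=0$ then all $d_i\le3$, and a subgraph of a stacked sphere will do.

Otherwise let $m$ be the last index with $d_m\ge4$. Apply Theorem~\ref{thm:back} to the sequence $d_1,\dots,d_m$ followed by $3g-q$ entries equal to $4$, and keep only the first $m$ vertices of the triangulation. The remaining vertices have $d_i\le3$. Add them one at a time, each next to two consecutive edges $uv,vw$ at some vertex $v$, and join it to $d_i$ of the vertices $u,v,w$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\textbf{Small genus.} The conclusion of Theorem~\ref{thm:main} fails for the Klein bottle, the nonorientable surface of Euler genus $3$, and the orientable surface of Euler genus $4$. They have no triangulations with $7$, $8$ and $9$ vertices respectively, although the edge count would allow them \cite{Ringel55,JR}. Are these the only exceptional surfaces?

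\textbf{Triangles.} For exterior shifting, the triangles $\{1,i,j\}$ of $\Delta(K)$ with $4\le i<j$ define a partition into distinct parts of an integer at most $3g$. This partition, the graph and the Betti numbers leave at most $g+1$ possibilities for $\Delta(K)$. So Theorem~\ref{thm:main} shows that for large $g$ and $n\ge3g+4$, the $n$-vertex triangulations of $S$ have $e^{\Theta(\sqrt g)}$ different exterior shiftings. It remains open which pairs of partitions occur.

In its original form, \cite[Conjecture 1.3]{KN} would determine the triangles from the graph. It asserts that the edges $\sigma$ with $\{1\}\cup\sigma\in\Delta(K)$ form a lexicographic initial segment of the edges of $\Delta(K)$. This fails for connected sums. By \cite{KN}, in characteristic zero the $7$-vertex torus has edge partition $(3,2,1)$ and triangle partition $(3,1)$, and another torus has the partitions $(6)$ and $(4)$. By Nevo's formula for a union along a simplex \cite[Theorem 4.6]{NevoBasic}, these partitions add when the two tori are glued along a triangle. Deleting that triangle lowers the second Betti number, so it removes only $\{2,3,5\}$ from the shifting. The connected sum thus has the partitions $(9,2,1)$ and $(7,1)$. Its shifting contains $\{4,12\}$ and $\{1,5,6\}$, but not $\{1,4,12\}$.

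\end{document}
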